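\documentclass[11pt,reqno]{amsart}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Pol}{{\mathcal P}}

\begin{document}

\title{Korenblum's maximum principle in spaces of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30H20, 30C80, 47A25}
\keywords{Fock space, Fock-Sobolev space, Korenblum's maximum principle}

\begin{abstract}
We determine the optimal radius in Korenblum's maximum principle for every radially
weighted Fock Hilbert space, which answers a question of Wikstr\"om. More generally, we
show that the principle holds in every Banach space of entire functions in which point
evaluations are continuous and zeros can be divided out. If $\delta$ is the minimum modulus
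of multiplication by $z$, then the optimal radius lies between $\delta/3$ and $\delta$,
and it equals $\delta$ in the Hilbert case. The constant $1/3$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normed space of entire functions. A radius $R>0$ is called admissible for
$X$ if $\|f\|\le\|g\|$ for all $f,g\in X$ that satisfy
\begin{equation}
|f(z)|\le|g(z)|,\qquad |z|>R.
\label{dom}
\end{equation}
Any radius smaller than an admissible one is admissible. The Korenblum radius
$\kappa(X)$ is the supremum of the admissible radii, or $0$ if there are none. When
$\kappa(X)>0$, we say that Korenblum's maximum principle holds in $X$.

The standard examples come from radial weights. By this we mean measurable functions
$W\ge0$ on $[0,\infty)$ whose moments
$$m_s=\int_0^\infty t^sW(t)\,dt,\qquad s\ge0,$$
are positive and finite. For $1\le p<\infty$ the weighted Fock space $F^p_W$ consists of
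the entire functions $f$ with
$$\|f\|^p=\frac1\pi\int_\C|f(z)|^pW(|z|^2)\,dA(z)<\infty,$$
where $dA$ is area measure. The choice $W(t)=(p/2)e^{-pt/2}$ gives the classical Fock
space $F^p$.

The principle was conjectured by Korenblum \cite{Ko} for the Bergman space of the disk,
and proved there by Hayman \cite{Ha}. Hinkkanen \cite{Hi} extended it to all $p\ge1$.
In $F^p$ it holds for $p\ge1$ and fails for $p<1$; see \cite[Theorem 2.43]{Zhu} and
\cite{HL}. Schuster \cite{Sc} obtained an explicit admissible radius for $F^2$.
Wee and Le \cite{WL1,WL2} obtained upper bounds for various weighted Fock spaces by
taking $f$ constant and $g(z)=z$. For a general weight this pair gives
$$\kappa(F^p_W)\le\rho_p,\qquad\text{where}\quad\rho_p=\left(m_{p/2}/m_0\right)^{1/p}.$$

The first exact values were found recently by Wikstr\"om \cite{Wi}. He proved that
$\kappa(F^2)=1$, and that $\kappa(F^2_W)=\rho_2$ whenever a certain moment problem has
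a solution. This covers the nonincreasing weights and the weights $t^\beta e^{-\alpha t}$
with $-1<\beta\le5.44$. He also showed that the moment problem has no solution for
$t^{49}e^{-t}$ or for certain weights concentrated near a circle, and he left open whether
the Korenblum radius is then smaller than $\rho_2$. We show that it never is.

The reason is that the Korenblum radius is controlled by a single operator, namely,
multiplication by $z$. Its minimum modulus on $X$ is
$$\delta(X)=\inf\left\{\frac{\|zh\|}{\|h\|}:h\in X,\ zh\in X,\ h\ne0\right\},$$
with $\inf\emptyset=\infty$. The only structure we need is the division property: if
$g\in X$ and $g(a)=0$, then $g(z)/(z-a)$ belongs to $X$. Weighted Fock spaces with locally
integrable weights, radial or not, have this property, and so do the Fock-Sobolev and
Paley-Wiener spaces.

We prove the following three theorems.

\begin{thma}
Suppose $W$ is any radial weight. Then
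\begin{enumerate}
\item[(a)] $\kappa(F^2_W)=\sqrt{m_1/m_0}$, and this radius is admissible.
\item[(b)] For every $R>0$, the smallest $C\in[1,\infty]$ such that (\ref{dom}) implies
$\|f\|\le C\|g\|$ in $F^2_W$ is given by
$$C^2=\sup_{k\ge0}\frac{m_0R^{2k}}{m_k},$$
where $k$ runs through the integers.
\end{enumerate}
\end{thma}

\begin{thmb}
Suppose $X$ is a normed space of entire functions with the division property. Then
\begin{enumerate}
\item[(a)] $\delta(X)/3\le\kappa(X)\le\delta(X)$, and $1/3$ cannot be replaced by a larger
constant independent of $X$.
\item[(b)] If the norm comes from an inner product, then $\kappa(X)=\delta(X)$.
\item[(c)] If $X$ is complete and point evaluations are continuous on $X$, then
Korenblum's maximum principle holds in $X$.
\end{enumerate}
\end{thmb}

\begin{thmc}
Suppose $1\le p<\infty$. Then
\begin{enumerate}
\item[(a)] $\rho_p/3\le\kappa(F^p_W)\le\rho_p$ for every radial weight $W$.
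\item[(b)] If $p\ge2$, then also $\kappa(F^p_W)\ge\rho_2$ for every radial weight $W$.
\item[(c)] The equality $\kappa(F^p_W)=\rho_p$ holds for all radial weights $W$ if and
only if $p=2$.
\end{enumerate}
\end{thmc}

We also find all extremal pairs in Theorem A(a). We do not determine the exact value of
$\kappa(F^p)$ for $p\ne2$.

The exceptional disk in (\ref{dom}) is centered at the origin only for convenience.
Applying Theorem B to a translate of $X$ gives the same statements for disks centered at
any point $a$, with multiplication by $z-a$ in place of multiplication by $z$.

\section{Preliminary Lemmas}

This section collects three consequences of condition (\ref{dom}) that do not involve a
norm. We write $\Pol_n$ for the space of polynomials of degree at most $n$. The first lemma
is a factorization, which was used in \cite{Wi} in the case when $|f|=|g|$ on the circle
$|z|=R$.

\begin{lem}
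Suppose $f$ and $g$ are entire functions satisfying (\ref{dom}), and $g\ne0$. Then
$$f=Ph,\qquad g=Qh,$$
where $h$ is entire, $Q$ is a monic polynomial of some degree $n\ge0$ with all of its zeros
in $|z|<R$, and $P\in\Pol_n$. The polynomials
$$A(u)=(u/R)^nP(R/u),\qquad B(u)=(u/R)^nQ(R/u)$$
satisfy $B(u)\ne0$ and $|A(u)|\le|B(u)|$ for $|u|\le1$.
\label{1}
\end{lem}

\begin{proof}
The meromorphic function $f/g$ is bounded by $1$ in $|z|>R$. So it has no poles in
$|z|\ge R$, and its singularity at infinity is removable. It is therefore rational. Write
$f/g=P/Q$ in lowest terms with $Q$ monic of degree $n$. Then $\deg P\le n$ and the zeros
of $Q$ lie in $|z|<R$. Since $Qf=Pg$, and since $P$ and $Q$ have no common zeros,
$h=g/Q$ is entire.

If $a_1,\dots,a_n$ are the zeros of $Q$, then $B(u)=\prod_j(1-a_ju/R)$, which does not
vanish for $|u|\le1$. Finally, $A(u)/B(u)=(f/g)(R/u)$, so $|A|\le|B|$ on the closed
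unit disk.
\end{proof}

The next lemma is the exterior version of a classical coefficient inequality for
majorized functions in the disk, and the proof is the classical one. See \cite{Cl,Ro}. For
$f(z)=\sum a_kz^k$ we set
$$\Pi_jf(z)=\sum_{k\ge j}a_kz^k,\qquad T_j(f)=\sum_{k\ge j}|a_k|^2R^{2k}.$$

\begin{lem}
Suppose $f$ and $g$ are entire functions satisfying (\ref{dom}), and $g\ne0$. Then
$T_j(f)\le T_j(g)$ for all $j\ge0$. If equality holds for some $j$, then
$\Pi_jf=(f/g)\,\Pi_jg$.
\label{2}
\end{lem}

\begin{proof}
We work in $L^2$ of the circle $|z|=R$ with normalized arc length, where $\Pi_j$ is the
orthogonal projection onto the closed span of $\{z^k:k\ge j\}$. By Lemma~\ref{1}, the
function $\omega=f/g$ is bounded by $1$ on this circle, and it has an absolutely convergent
expansion there in nonpositive powers of $z$. Hence $\omega(g-\Pi_jg)$ involves only powers
less than $j$, and so
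$$\Pi_jf=\Pi_j(\omega\,\Pi_jg).$$
This gives
$$\|\Pi_jf\|_{L^2}\le\|\omega\,\Pi_jg\|_{L^2}\le\|\Pi_jg\|_{L^2}.$$
If the two ends are equal, then $\omega\,\Pi_jg$ lies in the range of $\Pi_j$, and so it
equals $\Pi_jf$.
\end{proof}

The last lemma will only be needed in Section 5. When $|f|=|g|$ on $|z|=R$, its integrated
form appears in \cite{Wi}.

\begin{lem}
Suppose $f$ and $g$ are entire functions satisfying (\ref{dom}). Then there are finitely
many entire functions $h_0,\dots,h_n$ such that
$$|g(z)|^2-|f(z)|^2=|h_0(z)|^2+(|z|^2-R^2)\sum_{j=1}^n|h_j(z)|^2,\qquad z\in\C.$$
\label{3}
\end{lem}

\begin{proof}
We may assume that $g\ne0$ and use the notation of Lemma~\ref{1}. By the Fej\'er-Riesz
theorem there is some $D\in\Pol_n$ with $|A|^2+|D|^2=|B|^2$ on the unit circle. The
left-hand side below is then a polynomial in $u$ and $\overline v$ that vanishes when
$u\overline v=1$. Thus
\begin{equation}
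B(u)\overline{B(v)}-A(u)\overline{A(v)}-D(u)\overline{D(v)}
=(1-u\overline v)K(u,\overline v),
\label{ker}
\end{equation}
where $K$ is a polynomial of degree at most $n-1$ in each variable.

Let $H^2$ be the Hardy space of the disk. The operator
$$M(\phi,\psi)=(A\phi+D\psi)/B$$
is a contraction from $H^2\oplus H^2$ to $H^2$. Testing the inequality $I-MM^*\ge0$ on
linear combinations of Szeg\H o kernels shows that
$K(u,\overline v)/(B(u)\overline{B(v)})$ is a positive semidefinite kernel on the disk.
The same is then true of $K$, and diagonalizing its coefficient matrix gives
$$K(u,\overline v)=\sum_{j=1}^nE_j(u)\overline{E_j(v)},\qquad E_j\in\Pol_{n-1}.$$
Now put $u=v=R/z$ in (\ref{ker}) and multiply by $|z^nh(z)|^2$. The lemma follows with
$h_0(z)=z^nD(R/z)h(z)$ and $h_j(z)=z^{n-1}E_j(R/z)h(z)$.
\end{proof}

\section{Radial weights and Fock-Sobolev norms}

In this section we prove Theorem A. We begin with an arbitrary Hilbert norm for which the
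monomials are orthogonal.

\begin{pro}
Suppose $\{w_k\}$ is a sequence of positive numbers and $X$ is the space of entire functions
$f(z)=\sum a_kz^k$ with $\|f\|^2=\sum|a_k|^2w_k<\infty$. Then the smallest
$C\in[1,\infty]$ such that (\ref{dom}) implies $\|f\|\le C\|g\|$ in $X$ is given by
\begin{equation}
C^2=\sup_{0\le j\le k}\frac{w_jR^{2(k-j)}}{w_k}.
\label{best}
\end{equation}
In particular, $R$ is admissible if and only if $R^2\le w_{k+1}/w_k$ for all $k\ge0$.
\label{4}
\end{pro}

\begin{proof}
The pairs $f(z)=R^{k-j}z^j$ and $g(z)=z^k$ show that no smaller constant works. Conversely,
assume that the constant in (\ref{best}) is finite, and let
$$c_j=\inf_{k\ge j}w_kR^{-2k},\quad j\ge0,\qquad c_{-1}=0.$$
This sequence is nondecreasing, and $c_j\le w_jR^{-2j}\le C^2c_j$ for $j\ge0$. Suppose
$f=\sum a_kz^k$ and $g=\sum b_kz^k\ne0$ satisfy (\ref{dom}). Rearranging nonnegative terms
and using Lemma~\ref{2}, we obtain
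\begin{align*}
\|f\|^2&\le C^2\sum_{k=0}^\infty c_k|a_k|^2R^{2k}
=C^2\sum_{j=0}^\infty(c_j-c_{j-1})T_j(f)\\
&\le C^2\sum_{j=0}^\infty(c_j-c_{j-1})T_j(g)
=C^2\sum_{k=0}^\infty c_k|b_k|^2R^{2k}\le C^2\|g\|^2.
\end{align*}
Finally, $C=1$ exactly when the sequence $w_kR^{-2k}$ is nondecreasing.
\end{proof}

We can now prove Theorem A together with a description of the extremal pairs. For
$W(t)=e^{-t}$ these pairs were found in \cite{Wi}.

\begin{thm}
Suppose $W$ is a radial weight. Then both assertions of Theorem A hold. Furthermore, if
$R=\sqrt{m_1/m_0}$ and $f,g\in F^2_W$ satisfy (\ref{dom}), then $\|f\|=\|g\|$ if and only
if either $f=\eta g$ or
\begin{equation}
f(z)=c\eta(R-az),\qquad g(z)=c(z-\overline aR),
\label{ext}
\end{equation}
where $|\eta|=1$, $|a|<1$, and $c\in\C$.
\label{5}
\end{thm}

\begin{proof}
Integration in polar coordinates shows that $F^2_W$ is the space in Proposition~\ref{4}
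with $w_k=m_k$. By the Cauchy-Schwarz inequality, $m_{k+1}^2<m_km_{k+2}$. The inequality is
strict because $W(t)\,dt$ is not a point mass. So the ratios $m_{k+1}/m_k$ are strictly
increasing. Their minimum is $m_1/m_0$, which proves part (a). It also follows that
$m_j/m_k\le m_0/m_{k-j}$ for $j\le k$, so we may take $j=0$ in (\ref{best}). This proves
part (b).

Now let $R^2=m_1/m_0$ and suppose that $\|f\|=\|g\|\ne0$. In this case
$c_j=m_jR^{-2j}$, and $c_j>c_{j-1}$ for every $j\ge0$ except $j=1$. Since
$$0=\|g\|^2-\|f\|^2=\sum_{j=0}^\infty(c_j-c_{j-1})\left[T_j(g)-T_j(f)\right],$$
Lemma~\ref{2} gives $T_j(f)=T_j(g)$ for all $j\ne1$. The case $j=0$ shows that
$\omega=f/g$ has modulus $1$ on $|z|=R$. If $\omega$ is constant, then $f=\eta g$.

Assume that $\omega$ is not constant. For $j\ge2$ we have $\Pi_jf=\omega\,\Pi_jg$, and
subtracting consecutive identities gives $a_j=\omega b_j$. Hence $a_j=b_j=0$ for $j\ge2$.
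Thus $\omega(R/u)$ is a M\"obius map that sends the unit disk into itself and has modulus
$1$ on the unit circle. So it equals $\eta(u-a)/(1-\overline au)$ with $|\eta|=1$ and
$|a|<1$. As $f$ and $g$ have degree at most $1$, we arrive at (\ref{ext}).

Conversely, for the pairs in (\ref{ext}) we have
$$|g(z)|^2-|f(z)|^2=|c|^2(1-|a|^2)(|z|^2-R^2),$$
and the integral of this against $W(|z|^2)\,dA(z)$ is zero.
\end{proof}

For $W(t)=t^\beta e^{-\alpha t}$ the Korenblum radius is therefore
$\sqrt{(\beta+1)/\alpha}$ for all $\alpha>0$ and all $\beta>-1$.

For a positive integer $m$, the Fock-Sobolev space $F^{p,m}$ is defined by the condition
$f^{(m)}\in F^p$. By a theorem of Cho and Zhu \cite{CZ}, valid for $0<p\le\infty$, an
entire function satisfies this condition exactly when $z^mf\in F^p$. The space $F^{2,m}$
thus carries several natural norms, and, as pointed out in \cite{Wi}, the Korenblum radius
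depends on which one is used.

\begin{cor}
Suppose $m$ is a positive integer. The Korenblum radii of $F^{2,m}$ for the norms whose
squares are
$$\|z^mf\|_{F^2}^2,\qquad \sum_{j=0}^{m-1}|f^{(j)}(0)|^2+\|f^{(m)}\|_{F^2}^2,\qquad
\sum_{j=0}^m\|f^{(j)}\|_{F^2}^2$$
are $\sqrt{m+1}$, $1$, and $\sqrt2$, respectively.
\label{6}
\end{cor}

\begin{proof}
We apply Proposition~\ref{4}. For the first norm, $w_k=(k+m)!$. For the second,
$w_k=(k!)^2$ when $k<m$ and $w_k=(k!)^2/(k-m)!$ when $k\ge m$. This sequence is
nondecreasing and $w_0=w_1=1$. For the third,
$$w_k=\sum_{j=0}^{\min(k,m)}\frac{(k!)^2}{(k-j)!}.$$
Here $w_1/w_0=2$, and a termwise comparison gives $w_{k+1}/w_k\ge k+1\ge2$ for $k\ge1$.
\end{proof}

\section{Spaces with the division property}

This section contains the proof of Theorem B. Throughout, $X$ is a normed space of entire
functions with the division property.

Suppose $f,g\in X$ satisfy (\ref{dom}) and $g\ne0$. Write $f=Ph$ and $g=Qh$ as in
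Lemma~\ref{1}, with $Q(z)=(z-a_1)\cdots(z-a_n)$. Dividing $g$ by one linear factor at a
time, we see that $X$ contains the functions
$$(z-a_1)\cdots(z-a_j)h(z),\qquad 0\le j\le n.$$
Hence $Uh\in X$ for every $U\in\Pol_n$, and $\|U\|_h=\|Uh\|$ defines a norm on $\Pol_n$.
For every real number $\lambda$ with $0<\lambda\le\delta(X)$ it satisfies
\begin{equation}
\|zU\|_h\ge\lambda\|U\|_h,\qquad U\in\Pol_{n-1}.
\label{low}
\end{equation}
The inequality we want, $\|P\|_h\le\|Q\|_h$, is now a finite dimensional one. It is trivial
when $n=0$, so we assume that $n\ge1$ in the next three lemmas.

\begin{lem}
Suppose the norm of $X$ comes from an inner product and $0<R\le\delta(X)$. Then $R$ is
admissible.
\label{7}
\end{lem}

\begin{proof}
With the norm $\|\cdot\|_h$, the space $\Pol_n$ is a Hilbert space. Define a linear
operator $S$ on it by setting $S(zU)=RU$ for $U\in\Pol_{n-1}$, and $S=0$ on the orthogonal
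complement of $z\Pol_{n-1}$. By (\ref{low}), $S$ is a contraction. Since
$$S^j(z^n)=R^jz^{n-j},\qquad 0\le j\le n,$$
the polynomials $A$ and $B$ of Lemma~\ref{1} satisfy
$$A(S)z^n=P,\qquad B(S)z^n=Q.$$
The operator $B(S)$ is invertible, because $B$ has no zeros in the closed unit disk. Thus
$P=\varphi(S)Q$, where $\varphi=A/B$.

Von Neumann's inequality \cite{vN} states that $\|\varphi(S)\|\le\max_{|u|\le1}|\varphi(u)|$
whenever $S$ is a Hilbert space contraction and $\varphi$ is a rational function without
poles in the closed unit disk. By Lemma~\ref{1} this maximum is at most $1$, so
$\|P\|_h\le\|Q\|_h$.
\end{proof}

For a general norm there is no orthogonal complement to use. The next lemma takes its
place. It is a finite form of the idea behind the inverse-producing extensions of
Arens \cite{Ar}.

\begin{lem}
Suppose $\lambda>0$ satisfies (\ref{low}), and $U,U_0,\dots,U_J\in\Pol_n$ are such that
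$U(z)=\sum_{j=0}^JU_j(z)z^{-j}$ for $z\ne0$. Then
$$\|U\|_h\le\sum_{j=0}^J\lambda^{-j}\|U_j\|_h.$$
\label{8}
\end{lem}

\begin{proof}
We use induction on $J$, the case $J=0$ being trivial. If $J\ge1$, we multiply the identity
by $z^J$ and let $z\to0$ to get $U_J(0)=0$. So $U_J=zV$ with $V\in\Pol_{n-1}$, and
$\|V\|_h\le\lambda^{-1}\|U_J\|_h$. The last two terms of the sum combine into
$(U_{J-1}+V)z^{-(J-1)}$. The induction hypothesis and the triangle inequality finish
the proof.
\end{proof}

We combine this with Bohr's theorem \cite{Bo}: if $\sum c_ju^j$ is analytic and bounded by
$1$ in the unit disk, then $\sum|c_j|3^{-j}\le1$. Its use as a substitute for von Neumann's
inequality in Banach spaces goes back to Katsnelson and Matsaev \cite{KM}.

\begin{lem}
Suppose $0<3R\le\delta(X)$. Then $R$ is admissible.
\label{9}
\end{lem}

\begin{proof}
Write $A(u)/B(u)=\sum c_ju^j$. This function is bounded by $1$ on the closed unit disk and
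analytic in a neighborhood of it, so $\sum|c_j|<\infty$ and
$$P(z)=Q(z)\sum_{j=0}^\infty c_jR^jz^{-j},\qquad |z|\ge R.$$
For $J\ge1$ define a polynomial $V_J$ by
\begin{equation}
P(z)=\sum_{j=0}^{J-1}c_jR^jQ(z)z^{-j}+V_J(z)z^{-J}.
\label{rem}
\end{equation}
Then
$$V_J(z)=R^JQ(z)\sum_{j=0}^\infty c_{J+j}R^jz^{-j},\qquad |z|\ge R.$$
This shows that $V_J\in\Pol_n$ and that the polynomials $R^{-J}V_J$ are uniformly bounded
on $|z|=R$. All norms on $\Pol_n$ are equivalent, so $\|V_J\|_h\le CR^J$ with $C$
independent of $J$. Applying Lemma~\ref{8} to (\ref{rem}) with $\lambda=3R$, we obtain
$$\|P\|_h\le\|Q\|_h\sum_{j=0}^{J-1}|c_j|3^{-j}+C3^{-J}.$$
Let $J\to\infty$ and use Bohr's theorem. The result is $\|P\|_h\le\|Q\|_h$.
\end{proof}

Next we show that the factor $3$ is needed.

\begin{pro}
For every $R\in(1/3,1)$ there is a Banach space $X$ of entire functions with the division
property and with continuous point evaluations such that $X$ contains the polynomials,
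$\delta(X)=1$, and $R$ is not admissible.
\label{10}
\end{pro}

\begin{proof}
Given a positive integer $N$, let $w_k=1$ for $k\le N$ and $w_k=(k-N)!$ for $k>N$. Let $X$
be the space of power series $g(z)=\sum g_kz^k$ with $\|g\|=\sum|g_k|w_k<\infty$. This is
a Banach space of entire functions with continuous point evaluations. Since $w_k$ is
nondecreasing and $w_0=w_1$, we have $\delta(X)=1$.

If $g(a)=0$, then the $k$-th Taylor coefficient of $g(z)/(z-a)$ is
$\sum_{i\ge1}g_{k+i}a^{i-1}$. Since $w_kw_i\le w_{k+i}$, it follows that
$$\left\|\frac{g}{z-a}\right\|\le\|g\|\sum_{i=1}^\infty\frac{|a|^{i-1}}{w_i}<\infty.$$
So $X$ has the division property.

Choose $t\in(0,1)$ with $R>1/(1+2t)$, put $b=tR$, and consider
$$g(z)=z^N-b^N,\qquad f(z)=\frac{tz-R}{z-b}\,g(z).$$
These polynomials satisfy (\ref{dom}), and
$$f(z)=tz^N-tb^N-R(1-t^2)\sum_{j=0}^{N-1}b^jz^{N-1-j}.$$
As $N\to\infty$, we have $\|g\|\to1$ and
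$$\|f\|\to t+\frac{R(1-t^2)}{1-tR}.$$
By the choice of $t$, the last number is greater than $1$. So $R$ is not admissible when
$N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $h$ and $zh$ belong to $X$, then $f=Rh$ and $g=zh$ satisfy (\ref{dom}). Every admissible
radius is therefore at most $\delta(X)$. Parts (a) and (b) now follow from Lemmas~\ref{7}
and~\ref{9} and Proposition~\ref{10}.

Under the assumptions of part (c), the subspace $X_0=\{g\in X:g(0)=0\}$ is closed. The map
$g\mapsto g/z$ sends $X_0$ into $X$, and it has a closed graph because point evaluations
are continuous. So it is bounded, which means that $\delta(X)>0$. By part (a), we have
$\kappa(X)>0$.
\end{proof}

We give three applications. First, let $\mu\ne0$ be a positive measure on $\C$ with a
locally integrable density, not necessarily radial. The entire functions in $L^p(\mu)$,
$1\le p<\infty$, form a normed space with the division property. Indeed, if $g(a)=0$, then
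$g(z)/(z-a)$ is bounded for $|z-a|\le1$ and dominated by $|g|$ elsewhere. For $p=2$ we
obtain
$$\kappa(X)^2=\inf\left\{\int_\C|zh(z)|^2\,d\mu(z):h\text{ entire},\
\int_\C|h|^2\,d\mu=1\right\}.$$

Second, the theorem of Cho and Zhu quoted in Section 3 shows in the same way that
$F^{p,m}$ has the division property. For $1\le p\le\infty$ it is a Banach space with
continuous point evaluations under the norm
$$\sum_{j=0}^{m-1}|f^{(j)}(0)|+\|f^{(m)}\|_{F^p}.$$
So Korenblum's maximum principle holds in $F^{p,m}$ for this norm and for every equivalent
norm.

Third, let $X$ be the Paley-Wiener space of functions
$$h(z)=\int_{-\sigma}^\sigma u(t)e^{izt}\,dt,\qquad u\in L^2(-\sigma,\sigma),$$
with the norm of $L^2(\mathbb R)$. It has the division property by the Paley-Wiener theorem.
We have $zh\in X$ exactly when $u$ belongs to the Sobolev space $H^1_0(-\sigma,\sigma)$, and
then $\|zh\|/\|h\|=\|u'\|_{L^2}/\|u\|_{L^2}$. Wirtinger's inequality gives
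$\kappa(X)=\pi/(2\sigma)$.

\section{Other exponents}

We finish with the proof of Theorem C. Let $M_p(r,f)$ denote the $L^p$ mean of $f$ on the
circle $|z|=r$, so that the norm of $F^p_W$ is given by
$$\|f\|^p=\int_0^\infty M_p^p(\sqrt t,f)\,W(t)\,dt.$$

\begin{thm}
Suppose $1\le p<\infty$ and $W$ is a radial weight. Then
$\rho_p/3\le\kappa(F^p_W)\le\rho_p$. If $p\ge2$, then $\rho_2$ is admissible for $F^p_W$.
\label{11}
\end{thm}

\begin{proof}
If $h$ is entire, then $M(t)=M_p^p(\sqrt t,h)$ is nondecreasing, and so
$$(t^{p/2}-\rho_p^p)M(t)\ge(t^{p/2}-\rho_p^p)M(\rho_p^2),\qquad t\ge0.$$
The right-hand side has integral zero against $W(t)\,dt$. Thus $\|zh\|\ge\rho_p\|h\|$,
with equality for $h=1$. This shows that $\delta(F^p_W)=\rho_p$, and the first assertion
follows from Theorem B.

The second assertion is already known for $p=2$, so let $p>2$. Suppose $f,g\in F^p_W$
satisfy (\ref{dom}) with $R=\rho_2$. We have
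$$|g|^p-|f|^p=\frac p2\left(|g|^2-|f|^2\right)
\int_0^1\left(s|g|^2+(1-s)|f|^2\right)^{\frac p2-1}ds.$$
By Lemma~\ref{3}, this is at least $(|z|^2-R^2)G(z)$, where
$$G=\frac p2\int_0^1\left(s|g|^2+(1-s)|f|^2\right)^{\frac p2-1}\sum_{j=1}^n|h_j|^2\,ds.$$
A finite sum of squared moduli of entire functions is logarithmically subharmonic, and so
is a product of positive powers of such sums. Hence $G$ is subharmonic, and its mean $N(t)$
over the circle $|z|=\sqrt t$ is nondecreasing. It follows that
$$M_p^p(\sqrt t,g)-M_p^p(\sqrt t,f)\ge(t-R^2)N(t)\ge(t-R^2)N(R^2).$$
Since $R^2=m_1/m_0$, integration against $W(t)\,dt$ gives $\|g\|^p\ge\|f\|^p$.
\end{proof}

Part (c) of Theorem C follows from Theorem~\ref{5} and our last result.

\begin{thm}
Suppose $1\le p<\infty$ and $p\ne2$. Then there is a radial weight $W$ with
$\kappa(F^p_W)<\rho_p$.
\label{12}
\end{thm}

\begin{proof}
Assume, to the contrary, that $\kappa(F^p_W)=\rho_p$ for every $W$. Then the radius $1$ is
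admissible whenever $\rho_p>1$. Fix $a\in(0,1)$. For real $\varepsilon$ the polynomials
$$f_\varepsilon(z)=(1-az)(1+\varepsilon z),\qquad g_\varepsilon(z)=(z-a)(1+\varepsilon z)$$
satisfy (\ref{dom}) with $R=1$. Let
$$\Phi_\varepsilon(r)=M_p^p(r,g_\varepsilon)-M_p^p(r,f_\varepsilon).$$

Take $0\le r<1<s$ and $\lambda>(1-r^p)/(s^p-1)$. Approximate the measure with mass $1$ at
$r^2$ and mass $\lambda$ at $s^2$ by weights supported in small neighborhoods of these two
points. Such weights eventually have $\rho_p>1$, so
$\Phi_\varepsilon(r)+\lambda\Phi_\varepsilon(s)\ge0$. Letting $\lambda$ decrease to its
lower bound, we obtain
\begin{equation}
\frac{\Phi_\varepsilon(r)}{r^p-1}\le\frac{\Phi_\varepsilon(s)}{s^p-1},
\qquad 0\le r<1<s.
\label{two}
\end{equation}

Consider first $\varepsilon=0$, and write $\Psi(r)=\Phi_0(r)/(r^p-1)$. Since
$f_0(z)=zg_0(1/z)$, we have $\Psi(1/r)=\Psi(r)$. So (\ref{two}) gives
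$\Psi(r)\le\Psi(r')$ for all $r,r'\in(0,1)$, and $\Psi$ must be constant. Its value is
$\Psi(0)=1-a^p$, that is,
\begin{equation}
\Phi_0(r)=(1-a^p)(r^p-1),\qquad r\ge0.
\label{flat}
\end{equation}
On the other hand, the binomial series gives
$$\Phi_0(r)=a^p-1+\frac{p^2}4\left(a^{p-2}-a^2\right)r^2+O(r^4),\qquad r\to0.$$
Since $p\ne2$, these two formulas are compatible only if $p>2$ and $a^{p-2}=a^2$. Thus
$p=4$.

It remains to rule out this case. Take $r=0$ and fix $s>1$ in (\ref{two}). The left-hand
side does not depend on $\varepsilon$, and by (\ref{flat}) equality holds at
$\varepsilon=0$. So $\Phi_\varepsilon(s)$ has a minimum at $\varepsilon=0$. But its
derivative there is
$$\frac4{2\pi}\int_0^{2\pi}\left(|se^{i\theta}-a|^4-|1-ase^{i\theta}|^4\right)
s\cos\theta\,d\theta=-8as^2(1-a^2)(s^2-1),$$
which is not zero. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

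\bibitem{Ar} R. Arens, Inverse-producing extensions of normed algebras,
\emph{Trans. Amer. Math. Soc.} \textbf{88} (1958), 536--548.

\bibitem{Bo} H. Bohr, A theorem concerning power series,
\emph{Proc. London Math. Soc.} (2) \textbf{13} (1914), 1--5.

\bibitem{CZ} H. R. Cho and K. Zhu, Fock-Sobolev spaces and their Carleson measures,
\emph{J. Funct. Anal.} \textbf{263} (2012), 2483--2506.

\bibitem{Cl} J. Clunie, On meromorphic schlicht functions,
\emph{J. London Math. Soc.} \textbf{34} (1959), 215--216.

\bibitem{Ha} W. K. Hayman, On a conjecture of Korenblum,
\emph{Analysis (Munich)} \textbf{19} (1999), 195--205.

\bibitem{Hi} A. Hinkkanen, On a maximum principle in Bergman space,
\emph{J. Anal. Math.} \textbf{79} (1999), 335--344.

\bibitem{HL} J. Hu and Z. Lou, The Korenblum's maximum principle in Fock spaces with
small exponents, \emph{J. Math. Anal. Appl.} \textbf{470} (2019), 770--776.

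\bibitem{KM} V. E. Katsnelson and V. I. Matsaev, Spectral sets for operators in a Banach
space and estimates of functions of finite-dimensional operators (Russian),
\emph{Teor. Funktsii Funktsional. Anal. i Prilozhen.} \textbf{3} (1966), 3--10.

\bibitem{Ko} B. Korenblum, A maximum principle for the Bergman space,
\emph{Publ. Mat.} \textbf{35} (1991), 479--486.

\bibitem{vN} J. von Neumann, Eine Spektraltheorie f\"ur allgemeine Operatoren eines
unit\"aren Raumes, \emph{Math. Nachr.} \textbf{4} (1951), 258--281.

\bibitem{Ro} M. S. Robertson, Quasi-subordination and coefficient conjectures,
\emph{Bull. Amer. Math. Soc.} \textbf{76} (1970), 1--9.

\bibitem{Sc} A. Schuster, The maximum principle for the Bergman space and the M\"obius
pseudodistance for the annulus, \emph{Proc. Amer. Math. Soc.} \textbf{134} (2006),
3525--3530.

\bibitem{WL1} J. Wee and H. K. Le, Korenblum constants for some function spaces,
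\emph{Proc. Amer. Math. Soc.} \textbf{148} (2020), 1175--1185.

\bibitem{WL2} J. Wee and H. K. Le, Korenblum constants for various weighted Fock spaces,
\emph{Complex Var. Elliptic Equ.} \textbf{68} (2023).

\bibitem{Wi} F. Wikstr\"om, The sharp radius in Korenblum's maximum principle for the Fock
space, preprint, 2026, arXiv:2609.39622.

\bibitem{Zhu} K. Zhu, \emph{Analysis on Fock Spaces}, Graduate Texts in Mathematics
\textbf{263}, Springer, New York, 2012.

\end{thebibliography}

\end{document}
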